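\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\title{Baer splitting over commutative rings:\\
a localization theorem and classifications without countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

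\begin{document}
\maketitle

\begin{abstract}
Let $S$ be any multiplicative subset of any commutative ring $R$. We prove that a module $B$ is projective if and only if $S^{-1}B$ is projective over $S^{-1}R$ and $\Ext^1_R(B,T)=0$ for all $S$-torsion modules $T$. We then determine exactly when all Baer modules are projective, for Noetherian rings and for rings whose total quotient ring is perfect or hereditary von Neumann regular. For a Noetherian ring this happens if and only if no minimal ideal has square zero. We also remove one of the two ring conditions from the countable-ring criterion of Zhang and Dai, and show that their criterion fails in cardinality $\aleph_1$.
\end{abstract}

\section{Introduction}

Rings are commutative with identity. Let $S$ be a multiplicative subset of $R$. A module is \emph{$S$-torsion} if each of its elements is killed by an element of $S$. A module $B$ is \emph{$S$-Baer} if $\Ext^1_R(B,T)=0$ for all $S$-torsion $T$. When $S$ is the set $\Reg(R)$ of regular elements, we drop the prefix and write $Q=Q(R)=S^{-1}R$. We say that $R$ has \emph{Baer splitting} if every Baer module is projective.

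\subsection*{Previous results}

Kaplansky \cite{Ka} asked whether every domain has Baer splitting. Griffith \cite{Gr} proved this for $\mathbb Z$. Angeleri H\"ugel, Bazzoni and Herbera \cite{ABH} proved it for all domains, using a reduction of Eklof, Fuchs and Shelah \cite{EFS}. The result extends to rings with $Q$ semisimple; see G\"obel--Trlifaj \cite[Theorem 14.39]{GT} and Zhang--Kim \cite{ZK}.

The strongest results we know for non-semisimple $Q$ are those of Zhang and Dai \cite{ZD}. They prove Baer splitting for the following rings.
\begin{enumerate}
\item $D[\varepsilon]/(\varepsilon^2)$, where $D$ is a Dedekind domain and not a field.
\item Every \emph{countable} ring satisfying both of these conditions:
\begin{itemize}
\item[(RC)] for each finitely generated ideal $I$ there is an ideal $I'$ such that $I\cap I'=0$ and $I+I'$ contains a regular element;
\item[(PE)] the map $R\to\prod_{s\in\Reg(R)}R/sR$ is a pure monomorphism.
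\end{itemize}
\item The ring $\mathcal E(D)$ of eventually constant sequences over $D$, where $D$ is a countable Noetherian domain and not a field.
\end{enumerate}
Condition (RC) says exactly that $Q$ is von Neumann regular. Indeed, it makes every finitely generated ideal of $Q$ a direct summand. Conversely, if $IQ=eQ$ with $e$ idempotent, take $I'=R\cap(1-e)Q$.

\subsection*{New results}

Our first theorem has no hypothesis on the ring.

\begin{main}\label{A}
Let $S$ be any multiplicative subset of any commutative ring $R$. An $R$-module $B$ is projective if and only if it is $S$-Baer and $S^{-1}B$ is projective over $S^{-1}R$.
\end{main}

If $S^{-1}R$ is semisimple, the second condition is vacuous, so Theorem~\ref{A} contains the main theorems of \cite{ABH,ZK}. It may be compared with the criteria for strong flatness in \cite{PS}, which require $\pd_RS^{-1}R\le1$.

For the classification, consider the condition
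\begin{itemize}
\item[$(*)$] $R=R_0\times R_1$, where $R_0$ is a finite product of fields and every nonzero ideal of $R_1$ has a nonzero torsion quotient module. Either factor may be zero.
\end{itemize}
An ideal $N$ is \emph{T-nilpotent} if, for every sequence $(a_i)$ in $N$, some product $a_1\cdots a_n$ is zero. A \emph{minimal ideal} means a minimal nonzero ideal.

\begin{main}\label{B}
Let $R$ be a commutative ring of any cardinality.
\begin{enumerate}
\item If $R$ has Baer splitting, then $(*)$ holds.
\item The converse holds if $R$ is Noetherian. It also holds if the nilradical $N$ of $Q$ is T-nilpotent and $Q/N$ is hereditary and von Neumann regular.
\item If $R$ is Noetherian or $Q$ is perfect, then $R$ has Baer splitting if and only if no minimal ideal of $R$ has square zero.
\item If $Q$ is hereditary and von Neumann regular, then $R$ has Baer splitting if and only if the $R$-module $\bigcap_{s\in\Reg(R)}sR$ has finite length.
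\end{enumerate}
\end{main}

Countable von Neumann regular rings are hereditary. So part (4) replaces the criterion of \cite{ZD} by a necessary and sufficient condition, valid on a larger class of rings. By part (3), $A[x]$ has Baer splitting for every Noetherian ring $A$. So does the trivial extension $\mathbb Z\ltimes\mathbb Q$, which satisfies neither (RC) nor (PE).

Both families of examples in \cite{ZD} extend to arbitrary domains.

\begin{maincor}\label{C}
Let $D$ be any domain that is not a field, with fraction field $L$. Let $R$ be a $D$-algebra that is free of finite or countable rank over $D$. Suppose that $L\otimes_DR$ is algebraic over $L$ and has T-nilpotent nilradical. Then $R$ has Baer splitting. In particular, this holds for $D[\varepsilon]/(\varepsilon^n)$, $\mathcal E(D)$ and $\mathcal E(D)[\varepsilon]/(\varepsilon^n)$.
\end{maincor}

Finally, in the criterion of \cite{ZD}, condition (RC) can be deleted, while countability cannot.

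\begin{main}\label{D}
If $R$ satisfies \textup{(PE)}, then every Baer module of projective dimension at most one, or of pure-projective dimension at most one, is projective. In particular, every countable ring satisfying \textup{(PE)} has Baer splitting.
\end{main}

\begin{main}\label{E}
There is a semihereditary B\'ezout ring of cardinality $\aleph_1$ that satisfies \textup{(RC)} and \textup{(PE)} and has a cyclic flat Baer module that is not projective.
\end{main}

All results are proved in ZFC. We do not give an ideal-theoretic characterization of Baer splitting for all commutative rings. Section~\ref{sec:examples} shows that Theorem~\ref{B}(2) becomes false if ``hereditary'' or ``T-nilpotent'' is omitted.

\subsection*{Standard facts}

A module is \emph{pure-projective} if it is a summand of a direct sum of finitely presented modules. A module $B$ has pure-projective dimension at most one if there is a pure exact sequence $0\to K\to F\to B\to0$ with $K$ and $F$ pure-projective. We use the following facts.
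\begin{itemize}
\item[(F1)] (Eilenberg's trick.) If $P$ is a summand of $G$, then $P\oplus G^{(\omega)}\cong G^{(\omega)}$.
\item[(F2)] A countably presented module is the direct limit of a sequence of finitely presented modules. If it is flat, these can be chosen free, and so it has projective dimension at most one \cite[Proposition 3.1]{ABH}.
\item[(F3)] Let $0\to K\to F\to C\to0$ be pure exact with $F$ pure-projective. The cokernel of $\Hom(F,X)\to\Hom(K,X)$ is the group $\Pext^1(C,X)$ of pure extensions, so it depends only on $C$ and $X$.
\item[(F4)] Over a countable ring every module has pure-projective dimension at most one \cite{GJ}.
\item[(F5)] Over a Noetherian ring of finite Krull dimension every flat module has finite projective dimension \cite{Je,RG}.
\item[(F6)] Every projective module is a direct sum of countably generated modules (Kaplansky). A module with a continuous well-ordered filtration whose factors have projective dimension at most one has projective dimension at most one (Auslander).
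\item[(F7)] If $N$ is T-nilpotent and $M\ne0$, then $NM\ne M$. A commutative perfect ring is a finite product of local rings with T-nilpotent maximal ideals. Each of its nonzero modules has a simple submodule and a simple quotient \cite{Ba}.
\item[(F8)] For $\bar R=R/J$ and an $\bar R$-module $X$, there is an exact sequence
\[
0\to\Ext^1_{\bar R}(B/JB,X)\to\Ext^1_R(B,X)\to\Hom_R(\Tor^R_1(B,\bar R),X).
\]
In particular, if $B$ is $S$-Baer over $R$, then $B/JB$ is $S$-Baer over $\bar R$.
\end{itemize}

\section{Reduction to countable direct sums}

Let $\T$ be a class of modules closed under direct sums. Call a homomorphism $\iota\colon K\to F$ \emph{$\T$-monic} if every map from $K$ to a member of $\T$ factors through $\iota$. Say that $\iota$ \emph{splits} if it has a left inverse, called a retraction.

Suppose that $K=\bigoplus_{z\in Z}K_z$ and $F=\bigoplus_{z\in Z}F_z$, where all summands are finitely generated and possibly zero. For $U\subseteq Z$, write $K_U$ and $F_U$ for the partial sums. Fix finite sets $c(z)\subseteq Z$ with $\iota(K_z)\subseteq F_{c(z)}$. Call $U$ \emph{closed} if $c(z)\subseteq U$ for all $z\in U$. Unions of closed sets are closed, and every $W\subseteq Z$ lies in a closed set of size at most $|W|+\aleph_0$. For closed sets $U\subseteq V$, there is an induced map
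\[
\iota_{V/U}\colon K_{V\setminus U}\cong K_V/K_U\longrightarrow F_V/F_U\cong F_{V\setminus U}.
\]
Put $\iota_V=\iota_{V/\emptyset}$.

\begin{proposition}\label{reduction}
Suppose that $\iota_{V/U}$ splits whenever it is $\T$-monic and $V\setminus U$ is countable. Then every $\T$-monic map $\iota_{V/U}$ splits.
\end{proposition}

The proof adapts the stationary-set argument of \cite{EF,EFS} and the proof of Shelah's singular compactness theorem (see \cite[Chapter IV]{EM}). We work with maps instead of modules, so no flatness assumption is needed.

\begin{proof}
We begin with two observations.

(a) If $\iota_{V/U}$ is $\T$-monic and $W$ is closed with $U\subseteq W\subseteq V$, then $\iota_{W/U}$ is $\T$-monic. Indeed, extend a map on $K_{W\setminus U}$ by zero, factor it through $\iota_{V/U}$, and restrict.

(b) If $\iota_{V/U}$ has a retraction $q$, then every retraction $r$ of $\iota_U$ extends to a retraction of $\iota_V$. Indeed,
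\[
\iota_V=\begin{pmatrix}\iota_U&b\\0&\iota_{V/U}\end{pmatrix}
\quad\text{has the left inverse}\quad
\begin{pmatrix}r&-rbq\\0&q\end{pmatrix}.
\]
Hence $\iota$ splits if $Z$ is the union of a continuous well-ordered chain of closed sets $U_\alpha$ such that $\iota_{U_0}$ and all $\iota_{U_{\alpha+1}/U_\alpha}$ split.

We argue by induction on $\lambda=|V\setminus U|$. Replace $Z$ by $V\setminus U$ and $c(z)$ by $c(z)\setminus U$. We may then assume that $\iota$ is $\T$-monic, that $|Z|=\lambda>\aleph_0$, and that the assertion holds for differences of size less than $\lambda$. By (a), $\iota_W$ splits for every closed $W$ with $|W|<\lambda$.

Let $\kappa\le\lambda$ be regular and uncountable. Call a closed set $U$ \emph{$\kappa$-good} if $|U|<\kappa$ and $\iota_{V/U}$ is $\T$-monic for every closed $V\supseteq U$ with $|V|<\kappa$. By induction, all these maps $\iota_{V/U}$ then split.

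\smallskip
\emph{Claim. Every set $W\subseteq Z$ of size less than $\kappa$ lies in a $\kappa$-good set. If $\kappa=\lambda$, then $Z$ is the union of a continuous chain of $\kappa$-good sets.}

Construct a continuous increasing chain $(U_\alpha)_{\alpha<\kappa}$ of closed sets of size less than $\kappa$, with $W\subseteq U_0$. Whenever $U_\alpha$ is not $\kappa$-good, choose $U_{\alpha+1}$ so that $\iota_{U_{\alpha+1}/U_\alpha}$ is not $\T$-monic. By (a), this property survives enlarging $U_{\alpha+1}$. So if $\kappa=\lambda$, we can also arrange that the chain has union $Z$.

If $U_\alpha$ is not $\kappa$-good, choose $T_\alpha\in\T$ and a map $h_\alpha\colon K_{U_{\alpha+1}\setminus U_\alpha}\to T_\alpha$ that does not factor through $\iota_{U_{\alpha+1}/U_\alpha}$. Otherwise put $T_\alpha=0$ and $h_\alpha=0$. Extend $\bigoplus h_\alpha$ by zero to $h\colon K\to\bigoplus_{\alpha<\kappa}T_\alpha$, and write $h=g\iota$.

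Each $F_{U_\alpha}$ has fewer than $\kappa$ generators, and the chain is continuous. Hence
\[
g(F_{U_\alpha})\subseteq\bigoplus_{\beta<\alpha}T_\beta
\]
for all $\alpha$ in a closed unbounded subset of $\kappa$. For such $\alpha$, the $\alpha$th component of $g$ vanishes on $F_{U_\alpha}$. It therefore gives a factorization of $h_\alpha$ through $\iota_{U_{\alpha+1}/U_\alpha}$, so $U_\alpha$ is $\kappa$-good. This proves the claim.

\smallskip
If $\lambda$ is regular, the claim and (b) finish the proof.

Suppose that $\lambda$ is singular, of cofinality $\theta$. Choose a continuous strictly increasing sequence of cardinals $(\kappa_i)_{i<\theta}$ with supremum $\lambda$ and $\kappa_0\ge\theta$. By recursion on $n<\omega$, simultaneously for all $i<\theta$, we choose $\kappa_i^+$-good sets $U_i^n$, bijections $e_i^n\colon\kappa_i\to U_i^n$, and retractions $r_i^n$ of $\iota_{U_i^n}$. We require $\bigcup_iU_i^0=Z$ and
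\begin{itemize}
\item[(i)] $e_j^n(\xi)\in U_i^{n+1}$ for all $j<\theta$ and $\xi<\min(\kappa_i,\kappa_j)$;
\item[(ii)] $r_{i+1}^n(F_{U_i^n\cap U_{i+1}^n})\subseteq K_{U_i^{n+1}}$;
\item[(iii)] $r_i^{n+1}$ extends $r_i^n$.
\end{itemize}
Conditions (i) and (ii) prescribe at most $\kappa_i$ elements of $U_i^{n+1}$, so the claim lets us satisfy them. Condition (i) gives $U_i^n\subseteq U_i^{n+1}$. Since $U_i^n$ is $\kappa_i^+$-good, (b) lets us satisfy (iii).

Put $U_i=\bigcup_nU_i^n$ and $r_i=\bigcup_nr_i^n$. Then $r_i$ is a retraction of $\iota_{U_i}$. By (i), the sets $U_i$ increase with $i$. For limit $i$, we have $\kappa_i=\sup_{j<i}\kappa_j$, so (i) also gives $U_i^n\subseteq\bigcup_{j<i}U_j^{n+1}$. Thus $(U_i)$ is a continuous chain with union $Z$.

Each element of $U_i$ lies in $U_i^n\cap U_{i+1}^n$ for large $n$. So (ii) gives $r_{i+1}(F_{U_i})\subseteq K_{U_i}$, and $r_{i+1}$ induces a retraction of $\iota_{U_{i+1}/U_i}$. By (b), $\iota$ splits.
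\end{proof}

For the countable case we use telescopes. Let $C_0\to C_1\to\cdots$ be a sequence of finitely presented modules, with transition maps $f_{mn}\colon C_n\to C_m$ for $m\ge n$ and with direct limit $C$. There is a pure exact sequence
\[
0\to\bigoplus_nC_n\xrightarrow{\ \delta\ }\bigoplus_nC_n\to C\to0,
\qquad \delta(x)=x-f_{n+1,n}(x)\quad(x\in C_n).
\]
The next lemma is the Mittag-Leffler argument of \cite[Sections 1--2]{ABH}, which goes back to Bass \cite{Ba}.

\begin{lemma}\label{ML}
\begin{enumerate}
\item Suppose that $\delta$ is $\T$-monic. For each $k$ there is $n\ge k$ such that $hf_{nk}$ factors through $f_{mk}$ for all $m\ge n$ and all $h\colon C_n\to T$ with $T\in\T$.
\item Suppose that for each $k$ there is $n\ge k$ such that $f_{nk}$ factors through $f_{mk}$ for all $m\ge n$. Then $\delta$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By iteration, it suffices to show that for all large $n$, every such $hf_{nk}$ factors through $f_{n+1,k}$. Suppose that there are counterexamples $h_n\colon C_n\to T_n$ for infinitely many $n\ge k$. Put $T_n=0$ and $h_n=0$ for the other $n$. Write $\bigoplus h_n=g\delta$, and let $g_n\colon C_n\to\bigoplus_jT_j$ be the restriction of $g$. Then $h_n=g_n-g_{n+1}f_{n+1,n}$, so
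\[
g_k=\sum_{j=k}^nh_jf_{jk}+g_{n+1}f_{n+1,k}.
\]
Let $\pi_n$ be the projection onto $T_n$. Since $C_k$ is finitely generated, $\pi_ng_k=0$ for large $n$. For these $n$ we get $h_nf_{nk}=-\pi_ng_{n+1}f_{n+1,k}$, a contradiction.

(2) For every module $X$, the tower $(\Hom(C_n,X))_n$ satisfies the Mittag-Leffler condition. Hence its $\varprojlim^1$, which is the cokernel of $\Hom(\delta,X)$, vanishes. Take $X=\bigoplus C_n$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Write $\T_S$ for the class of $S$-torsion modules, and $tM$ for the $S$-torsion submodule of $M$.

\begin{proposition}\label{free}
Let $\iota\colon K\to F$ be a $\T_S$-monic map of free modules. If $S^{-1}\iota$ splits, then $\iota$ splits.
\end{proposition}

\begin{proof}
Let $\rho$ be a retraction of $S^{-1}\iota$. Let $Z$ be the disjoint union of a basis of $K$ and a basis of $F$. For $z$ in the first basis, let $c(z)$ be the support of $\iota(z)$. For $z$ in the second, let $c(z)$ be the support of $\rho(z)$. Then $\rho$ induces a retraction of every $S^{-1}\iota_{V/U}$. By Proposition~\ref{reduction}, we may assume that $K$ and $F$ have countable rank.

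\emph{Step 1: $\iota$ is a pure monomorphism.}
Let $K'\subseteq K$ be finitely generated. Its image lies in a summand of $F$ spanned by finitely many basis elements. Clearing the denominators of $\rho$ on this summand gives $s\in S$ and $g\colon F\to K$ with $g\iota=s$ on $K'$.

The projection $K\to K/sK$ factors through $\iota$. As $F$ and $K$ are free, there are maps $h\colon F\to K$ and $u\colon K\to K$ with $1_K=h\iota+su$. Thus $(h+ug)\iota$ is the identity on $K'$. Since $K'$ was arbitrary, $\iota$ is a pure monomorphism.

\emph{Step 2: $C=\coker\iota$ is projective.}
By Step 1, $C$ is flat and countably presented. Write $C=\varinjlim C_n$ with each $C_n$ free of finite rank. Since $\iota$ is $\T_S$-monic, $C$ is $S$-Baer, so the telescope map $\delta$ is $\T_S$-monic. Since $S^{-1}C$ is projective, $S^{-1}\delta$ splits. So $\delta$ is also $\T'$-monic, where $\T'$ is the class of all $S^{-1}R$-modules.

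Fix $k$. Apply Lemma~\ref{ML}(1) to $\T'$ and $k$ to obtain $n\ge k$. Then apply it to $\T_S$ and $n$ to obtain $l\ge n$. Let $m\ge l$.

By the choice of $n$, the composite $C_k\to C_n\to S^{-1}C_n$ factors through $f_{mk}$. Clearing denominators gives
\[
sf_{nk}=gf_{mk}\qquad\text{for some }s\in S\text{ and }g\colon C_m\to C_n.
\]
The element $s$ depends on $m$, but our choice of $l$ works for all $S$-torsion modules at once. So the composite $C_n\to C_l\to C_l/sC_l$ factors through $f_{mn}$. By freeness,
\[
f_{ln}=hf_{mn}+su\qquad\text{for some }h\colon C_m\to C_l\text{ and }u\colon C_n\to C_l.
\]
Combining the two equations gives
\[
f_{lk}=f_{ln}f_{nk}=hf_{mk}+u(sf_{nk})=(h+ug)f_{mk}.
\]
By Lemma~\ref{ML}(2), $\delta$ splits. Hence $C$ is projective and $\iota$ splits.
\end{proof}

The next lemma extends Kaplansky's bound \cite{Ka} for Baer modules over domains.

\begin{lemma}\label{pdone}
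Let $S\subseteq\Reg(R)$ and $A=S^{-1}R$. If $B$ is $S$-Baer and $\pd_AS^{-1}B\le1$, then $\pd_RB\le1$.
\end{lemma}

\begin{proof}
Embed an arbitrary module $M$ in an injective module $E$. Put $X=E/M$ and $Y=X/tX$. Since $R\to A$ is injective, the injective $A$-module $\Hom_R(A,E)$ maps onto $E$, and hence onto $Y$. Thus every element of $S$ acts bijectively on $Y$. So $Y$ is an $A$-module, and it is a quotient of an injective $A$-module. Therefore
\[
\Ext^1_R(B,Y)\cong\Ext^1_A(S^{-1}B,Y)=0.
\]
Also $\Ext^1_R(B,tX)=0$. Hence $\Ext^2_R(B,M)\cong\Ext^1_R(B,X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity is clear. Let $B$ be $S$-Baer with $S^{-1}B$ projective.

Suppose first that $S\subseteq\Reg(R)$. By Lemma~\ref{pdone} and (F1), there is an exact sequence $0\to K\to F\to B\to0$ with $K$ and $F$ free. It splits by Proposition~\ref{free}.

In general, put $J=tR$ and $\bar R=R/J$. The image of $S$ in $\bar R$ consists of regular elements, and $S^{-1}\bar R=S^{-1}R$. By (F8) and the first case, $B/JB$ is projective over $\bar R$. The module $\Tor_1^R(B,\bar R)$ is $S$-torsion, because its localization at $S$ vanishes.

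For any module $M$, the quotient $M/tM$ is an $\bar R$-module without $S$-torsion. So (F8) gives $\Ext^1_R(B,M/tM)=0$. Since also $\Ext^1_R(B,tM)=0$, we get $\Ext^1_R(B,M)=0$.
\end{proof}

\section{Proof of Theorem \ref{D}}

Let $\F$ be a nonempty set of ideals closed under products. Let $\T_\F$ be the class of modules in which every element is killed by a member of $\F$. Call $\F$ \emph{separating} if $\bigcap_{I\in\F}IM=0$ for every finitely presented module $M$. Tensoring with a finitely presented module commutes with products. Hence (PE) says exactly that $\{sR:s\in\Reg(R)\}$ is separating.

\begin{theorem}\label{separating}
Let $\F$ be separating, and suppose that $\Ext^1_R(B,T)=0$ for all $T\in\T_\F$. If $B$ has projective dimension or pure-projective dimension at most one, then $B$ is projective.
\end{theorem}

\begin{proof}
Let $\alpha\colon M\to M'$ be a map of finitely presented modules, and let $y\in M'$. Separation applied to $\coker\alpha$ gives the following principle.
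\begin{itemize}
\item[$(\dagger)$] If $\alpha(x)=y$ is solvable modulo every $I\in\F$, then it is solvable.
\end{itemize}
By (F1), there is an exact sequence $0\to K\xrightarrow{\iota}F\to B\to0$ in which $K$ and $F$ are direct sums of finitely presented modules. The map $\iota$ is $\T_\F$-monic.

\emph{Step 1: every $\T_\F$-monic map $\iota\colon K\to F$ between such direct sums splits.}
By Proposition~\ref{reduction}, we may assume that the sums are countable. Let $M$ be finitely presented. For $I\in\F$, the projection $K\to K/IK$ factors through $\iota$, so
\[
\ker(\iota\otimes M)\subseteq I(K\otimes M).
\]
As $K\otimes M$ is a direct sum of finitely presented modules, separation shows that this kernel is zero. Hence $\iota$ is a pure monomorphism.

Write $C=\coker\iota=\varinjlim C_n$ with each $C_n$ finitely presented. By (F3), the telescope map $\delta$ is $\T_\F$-monic. Given $k$, take $n$ from Lemma~\ref{ML}(1), and let $m\ge n$.

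Finding $g\colon C_m\to C_n$ with $gf_{mk}=f_{nk}$ amounts to solving a finite linear system in $C_n$. The unknowns are the images of the generators of $C_m$. There is one equation for each defining relation of $C_m$ and one for each generator of $C_k$. By the choice of $n$, applied to the projection $C_n\to C_n/IC_n$, this system is solvable modulo each $I\in\F$. By $(\dagger)$, it is solvable.

Lemma~\ref{ML}(2) now shows that $\delta$ splits. So $C$ is pure-projective, and $\iota$ splits.

\emph{Step 2: $B$ is projective.}
By Step 1, we may identify $B$ with the image of an idempotent endomorphism $e$ of $F=\bigoplus F_z$. Choose surjections $P_z\to F_z$ with $P_z$ free of finite rank, and let $\pi\colon P\to F$ be their direct sum. Fix $z$, and choose a finite set $W$ with $e(F_z)\subseteq F_W$.

For $I\in\F$, the kernel of $P/IP\to F/IF$ lies in $\T_\F$. Hence $B\to F/IF$ lifts to $P/IP$. Composing with $e|_{F_z}$ and projecting to the coordinates in $W$, we see that $e|_{F_z}\colon F_z\to F_W$ lifts to $P_W$ modulo $I$.

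If $F_z$ has $a$ generators and $b$ defining relations, this lifting problem is an equation $\alpha(x)=y$ for a map $\alpha\colon P_W^a\to P_W^b\oplus F_W^a$. By $(\dagger)$, it has a solution. As $z$ was arbitrary, $e$ factors through $\pi$. Thus the identity of $B$ factors through the free module $P$.
\end{proof}

Theorem~\ref{D} follows by taking $\F=\{sR:s\in\Reg(R)\}$ and using (F4).

\section{A projectivity test over Noetherian rings}

A module is \emph{locally of finite length} if all its finitely generated submodules have finite length.

\begin{theorem}\label{noeth}
Let $R$ be Noetherian, of any cardinality and any Krull dimension. If $\Ext^1_R(B,T)=0$ for all modules $T$ locally of finite length, then $B$ is projective.
\end{theorem}

\begin{proof}
Let $\F$ be the set of finite products of maximal ideals. Then $\T_\F$ is the class of modules locally of finite length. By Krull's intersection theorem, applied at each maximal ideal, $\F$ is separating. So by Theorem~\ref{separating} it suffices to prove $\pd B\le1$.

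The class $\T_\F$ consists of the modules whose associated primes are all maximal. It is closed under submodules, quotients and injective hulls. Dimension shifting therefore gives $\Ext^i_R(B,T)=0$ for all $i\ge1$ and $T\in\T_\F$. Thus every syzygy of $B$ satisfies the hypothesis of the theorem.

Let $M$ be finitely generated and let $E$ be the injective hull of a simple module. Then $\Hom(M,E)\in\T_\F$, so
\[
\Hom(\Tor_1^R(B,M),E)\cong\Ext^1_R(B,\Hom(M,E))=0.
\]
These modules $E$ form a cogenerating family, so $B$ is flat.

\emph{Finite Krull dimension.}
By (F5), $d=\pd B$ is finite. If $d\ge1$, the $(d-1)$st syzygy of $B$ has projective dimension exactly one. This contradicts Theorem~\ref{separating}. So $B$ is projective.

\emph{The general case.}
We use a variant of the Nagata ring to cover $R$ by countably many flat algebras of finite dimension. Let $\mathcal M_n$ be the set of maximal ideals of height at most $n$. For each $n$ with $\mathcal M_n\neq\emptyset$, put
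\[
\Sigma_n=R[x]\setminus\bigcup_{\m\in\mathcal M_n}\m[x],
\qquad A_n=\Sigma_n^{-1}R[x].
\]
Suppose that an ideal $(f_1,\dots,f_r)$ of $R[x]$ is disjoint from $\Sigma_n$. Choose $p$ greater than all the degrees of the $f_i$. Then $\sum_ix^{ip}f_i$ lies in some $\m[x]$ with $\m\in\mathcal M_n$, and hence so do all the $f_i$.

It follows that the maximal ideals of $A_n$ are the ideals $\m A_n$ with $\m\in\mathcal M_n$. Since $\m[x]$ has the same height as $\m$, the ring $A_n$ is Noetherian of dimension at most $n$. Every maximal ideal of $R$ has finite height, so the $R$-module $\bigoplus_nA_n$ is faithfully flat.

If $T$ is locally of finite length over $A_n$, each of its elements is killed by a product of maximal ideals of $R$. So
\[
\Ext^1_{A_n}(B\otimes_R A_n,T)\cong\Ext^1_R(B,T)=0.
\]
By the finite-dimensional case, $B\otimes_R A_n$ is projective over $A_n$. Using (F6), fix a decomposition of it into countably generated $A_n$-modules.

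We finish by Kaplansky's d\'evissage, as in the descent argument of \cite{RG}. Call a submodule $H\subseteq B$ \emph{adapted} if, for every $n$, the submodule $H\otimes_R A_n$ is a partial sum of the fixed decomposition. Sums of adapted submodules are adapted.

Every countably generated submodule $H_0$ lies in a countably generated adapted submodule. Indeed, given a countably generated $H_j$, each $H_j\otimes_R A_n$ lies in a countable partial sum. Choose a countably generated $H_{j+1}\supseteq H_j$ such that $H_{j+1}\otimes_R A_n$ contains that partial sum for every $n$. Then $\bigcup_jH_j$ is adapted.

Consequently $B$ has a continuous filtration by adapted submodules with countably generated factors. For each factor $C$, all the modules $C\otimes_R A_n$ are projective over $A_n$. By faithful flatness, $C$ is flat. It is countably presented because $R$ is Noetherian. By (F2) and (F6), $\pd B\le1$.
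\end{proof}

\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

If $S\subseteq\Reg(R)$, then $\bigcap_{s\in S}sR$ is an ideal of $S^{-1}R$, and it kills every $S$-torsion module. The following lemma is a variant of \cite[Lemma 3.2]{ABH}.

\begin{lemma}\label{vnr}
Let $S\subseteq\Reg(R)$. If $S^{-1}R$ is von Neumann regular and $\bigcap_{s\in S}sR=0$, then $\{sR:s\in S\}$ is separating.
\end{lemma}

\begin{proof}
Let $M$ be finitely presented. Then $S^{-1}M$ is finitely generated projective. Clearing denominators gives maps $a\colon M\to R^n$ and $b\colon R^n\to M$ such that $ba$ is multiplication by some $s_0\in S$.

Let $x\in\bigcap_ssM$. Then $a(x)\in\bigcap_ssR^n=0$. Write $x=s_0y$. Since $s_0$ is regular, $a(y)=0$. Hence $x=ba(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Modules, torsion modules and $\Ext$ decompose over a finite product of rings. So we may always discard a factor that is a finite product of fields.

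\medskip
\textbf{Part (1).}
Let $\mathfrak d$ be the sum of all ideals that have no nonzero torsion quotient. Then $\Hom(\mathfrak d,T)=0$ for every torsion module $T$. Since $\Ext^1(R/\mathfrak d,T)$ is a quotient of this group, $R/\mathfrak d$ is Baer, and hence projective. So $\mathfrak d=eR$ for an idempotent $e$.

Now $eT\cong\Hom(eR,T)=0$ for every torsion $T$. Thus every $eR$-module is Baer, and hence projective. So $R_0=eR$ is semisimple. By the definition of $\mathfrak d$, the ring $R_1=(1-e)R$ has the property required in $(*)$.

\medskip
\textbf{The Noetherian cases of (2) and (3).}
In any ring, a minimal ideal is simple and torsion-free, so it has no nonzero torsion quotient. Under $(*)$, it therefore lies in $R_0$, and its square is nonzero.

Conversely, let $R$ be Noetherian with no minimal ideal of square zero. Each minimal ideal is then generated by an idempotent and is a field. There are only finitely many of them. After discarding these factors, we may assume that $R$ has zero socle.

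Then no maximal ideal is an associated prime of $R$. By prime avoidance, every maximal ideal contains a regular element. So all modules locally of finite length are torsion, and Theorem~\ref{noeth} gives Baer splitting. Together with (1), this proves both assertions.

\medskip
\textbf{The second case of (2).}
We may assume that $R=R_1$. Put $S=\Reg(R)$, $\n=N\cap R$ and $\bar R=R/\n$. The ideal $\n$ is T-nilpotent. Also $\bar R\subseteq Q/N=S^{-1}\bar R$, so $S$ maps into $\Reg(\bar R)$.

We first show that
\begin{equation}\label{conductor}
\bigcap_{s\in S}s\bar R=0.
\end{equation}
Otherwise this ideal of the von Neumann regular ring $Q/N$ contains a nonzero idempotent. That idempotent lies in $\bar R$, so it lifts to an idempotent $e\in R$. For each $s\in S$, the element $se$ is a unit of $eR$ modulo a nil ideal, and hence is a unit of $eR$. So the nonzero ideal $eR$ has no nonzero torsion quotient, contrary to $(*)$.

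Let $B$ be a Baer module. By (F8), $\bar B=B/\n B$ is $S$-Baer over $\bar R$. Since $Q/N$ is hereditary, Lemma~\ref{pdone} gives $\pd_{\bar R}\bar B\le1$. By \eqref{conductor}, Lemma~\ref{vnr} and Theorem~\ref{separating}, $\bar B$ is projective over $\bar R$. After adding a free module to $B$, we may assume by (F1) that $\bar B$ is free.

Lift a basis of $\bar B$ to obtain a map $F\to B$, with $F$ free, that is an isomorphism modulo $\n$. It is surjective by (F7), and its kernel $K$ lies in $\n F$.

Suppose that $K\ne0$. Some coordinate projection maps $K$ onto a nonzero ideal. By $(*)$, $K$ therefore has a nonzero torsion quotient $T'$. By (F7), $T=T'/\n T'$ is nonzero. Since $B$ is Baer, the surjection $K\to T$ extends to $F$. But every map $F\to T$ kills $\n F$, which contains $K$. This contradiction shows that $K=0$, so $B$ is projective.

\medskip
\textbf{The perfect case of (3).}
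Necessity was shown above. By (F7), a perfect ring $Q$ satisfies the hypothesis of (2). So it suffices to prove $(*)$ when no minimal ideal of $R$ has square zero. As $Q$ has only finitely many idempotents, we may again discard field factors and assume that $R$ has zero socle.

Let $J\ne0$ be an ideal of $R$. By (F7), $JQ$ has a simple quotient $L=Q/\mathfrak q$. Put $D=R/(\mathfrak q\cap R)$, so that $L=\Reg(R)^{-1}D$.

We claim that $D$ is not a field. By (F7), applied to the local factor of $Q$ at $\mathfrak q$, the ring $Q$ contains a submodule isomorphic to $L$. If $D$ were a field, then $L=D$ would be a simple $R$-module. Every nonzero $R$-submodule of $Q$ meets $R$ nontrivially, so $R$ would have nonzero socle. This proves the claim.

Let $H\ne0$ be the image of $J$ in $L$. Choose $0\ne x\in H$ and a nonzero nonunit $d\in D$. Then $H/Ddx$ is nonzero, since $x\notin Ddx$. It is torsion, since the localization of $Ddx$ is all of $L$. This proves $(*)$.

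\medskip
\textbf{Part (4).}
Put $\mathfrak c=\bigcap_{s\in\Reg(R)}sR$. If $(*)$ holds, then \eqref{conductor}, applied to $R_1$, gives $\mathfrak c=R_0$. This has finite length.

Conversely, suppose that $\mathfrak c$ has finite length. It is then a finitely generated ideal of $Q$, so $\mathfrak c=eQ=eR$ for an idempotent $e\in R$. The ring $R_0=eR$ is reduced and Artinian. In $R_1=(1-e)R$ we have $\bigcap_ssR_1=0$. So each nonzero ideal $J$ of $R_1$ has $J/sJ\ne0$ for some regular $s$. Thus $(*)$ holds. Parts (1) and (2) finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The ring $A=L\otimes_DR$ is a localization of $R$ at regular elements. It has Krull dimension zero, so its regular elements are units. Hence $A=Q(R)$.

The reduced quotient of $A$ is von Neumann regular and has at most countable dimension over $L$. Each of its ideals is therefore generated by a sequence of orthogonal idempotents, and so is projective. Thus Theorem~\ref{B}(2) applies.

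Since $D$ is not a field, $\bigcap_{0\ne d\in D}dD=0$. As $R$ is free over $D$, also $\bigcap_{0\neq d\in D}dR=0$. Hence each nonzero ideal $J$ has a nonzero torsion quotient $J/dJ$, and $(*)$ holds.

For the listed examples, note that $\mathcal E(D)$ has a countable $D$-basis of idempotents, namely $1$ and the coordinate idempotents.
\end{proof}

\section{Sharpness}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{E}]
Give $X=[0,\omega_1]$ its compact order topology. Let $k$ be a field of cardinality $\aleph_1$, and choose distinct elements $c_x\in k$ for $x\in X$. Let $A$ be the ring of locally constant functions $X\to k(t)$, and put
\[
R=\{f\in A: f(x)\in k[t]_{(t-c_x)}\text{ for all }x\in X\}.
\]
The ring $R$ contains $k[t]$ and all idempotents of $A$. Each $f\in A$ is constant on the pieces of a finite partition of $X$ into clopen intervals. Hence $|R|=\aleph_1$ and $A=(k[t]\setminus\{0\})^{-1}R$.

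The ring $A$ is von Neumann regular. So $A=Q(R)$, condition (RC) holds, and an $R$-module is torsion exactly when it is torsion over $k[t]$. If $f\in(t-c_x)^nR$ for all $n$, then $f(x)=0$. Thus $\bigcap_{s\in\Reg(R)}sR=0$, and Lemma~\ref{vnr} gives (PE).

Given $f,g\in R$, partition $X$ into finitely many clopen sets on which both are constant. On a piece where their values are $a$ and $b$, choose a generator of the cyclic $k[t]$-module $ak[t]+bk[t]$. The resulting function generates $fR+gR$, so $R$ is B\'ezout. The annihilator of each element is generated by an idempotent, so $R$ is semihereditary.

For $\alpha<\omega_1$, let $e_\alpha$ be the characteristic function of $[0,\alpha]$. Put $J=\bigcup_{\alpha<\omega_1}e_\alpha R$. This ideal is generated by idempotents and is not finitely generated. Hence $R/J$ is flat and not projective. To prove that $R/J$ is Baer, we must extend each map $h\colon J\to T$, with $T$ torsion, to $R$.

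Put $y_\alpha=h(e_\alpha)$, and let $d_\alpha$ be the monic generator of its annihilator in $k[t]$. For $\alpha\le\beta$ we have $y_\alpha=e_\alpha y_\beta$, so $d_\alpha$ divides $d_\beta$. A nondecreasing function $\omega_1\to\mathbb N$ is eventually constant. Applying this to $\deg d_\alpha$, we find one nonzero polynomial $d$ that kills every $y_\alpha$.

Since $d$ has finitely many roots, there is $\alpha<\omega_1$ with $d(c_x)\ne0$ whenever $\alpha<x<\omega_1$. For $\alpha<\beta<\omega_1$, the function $u=(e_\beta-e_\alpha)/d$ then lies in $R$. Hence
\[
y_\beta-y_\alpha=(e_\beta-e_\alpha)y_\beta=udy_\beta=0.
\]
So $f\mapsto fy_\alpha$ extends $h$ to $R$.
\end{proof}

This ring satisfies $(*)$, because $\bigcap_ssR=0$. So ``hereditary'' cannot be omitted from Theorem~\ref{B}(2) or (4).

Moreover, countably presented modules have pure-projective dimension at most one. By Theorem~\ref{D}, all countably presented Baer modules over this ring are therefore projective. So $R/J$ has no filtration by countably presented Baer modules, in contrast with the situation over domains \cite{EFS}.

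The last example shows that ``T-nilpotent'' cannot be omitted from Theorem~\ref{B}(2), even for countable rings.

\begin{example}
Let $A=\mathbb Q[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$, with its usual grading and its maximal ideal $\m$. Put $R=\mathbb Z+\m$. Then $Q(R)=A$, and the reduced quotient of $A$ is the field $\mathbb Q$. The ideal $\m$ lies in $sR$ for every regular $s$, so it kills all torsion modules.

Let $J\ne0$ be an ideal of $R$. Let $i$ be the least degree in which some element of $J$ has a nonzero component. Projection to degree $i$ shows that $J/\m J\ne0$. This abelian group has a nonzero map to $\mathbb Q/\mathbb Z$, so $J$ has a nonzero torsion quotient. Thus $(*)$ holds.

Now let $B=\varinjlim(R\xrightarrow{x_1}R\xrightarrow{x_2}\cdots)$, with telescope map $\delta$. For torsion $T$, the map $\Hom(\delta,T)$ is the identity, so $B$ is Baer. We have $B\ne0$, because no product $x_1\cdots x_n$ vanishes. But $B=\m B$, and $\m$ lies in the Jacobson radical of $R$. No nonzero projective module has this property \cite{Ba}, so $B$ is not projective.
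\end{example}

\end{document}
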